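# Gorenstein duality for Real spectra by a constant-term pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees and Meier computed the Anderson duals of the quotients of $BP\mathbb R$ by powers of the $\bar v_i$. We give a short proof of their theorem in full generality. The duality map is the constant-term pairing between polynomials and inverse polynomials, and it is checked on underlying homotopy groups. We also give a short proof of the equivariant input, the Hu–Kriz vanishing theorem for Real bordism. We do not use the $RO(C_2)$-graded coefficient ring of $BP\mathbb R$, the slice filtration, or obstruction theory.

## 1. Introduction

### Notation

We work with genuine $C_2$-spectra. Let $\sigma$ be the sign representation and $\rho=1+\sigma$. We write $\pi_VX$ for equivariant homotopy groups and $\pi^e_*X$ for underlying ones. For a subring $\Lambda\subseteq\mathbb Q$, the Anderson dual of $X$ is $\Lambda^X=F(X,I_\Lambda)$.

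Let $R$ be a commutative ring $C_2$-spectrum, and write $\otimes$ for $\otimes_R$. A *pointed* module is a module with a map from $R$. A countable tensor product of pointed modules is the homotopy colimit of the finite tensor products along these maps. The quotient by a sequence is formed by tensoring with the modules $R/x$, each pointed by the quotient map.

For $x\in\pi_{|x|}R$ put
$$\Gamma_xR=\operatorname{fib}(R\to R[x^{-1}]),\qquad \kappa(x)=\operatorname*{hocolim}_l\,\Sigma^{(1-l)|x|}R/x^l .$$
The colimit of the cofibre sequences defining these quotients is a cofibre sequence
$$\Sigma^{|x|}R\xrightarrow{\;x\;}R[x^{-1}]\longrightarrow\kappa(x). \tag{1}$$
Thus $\kappa(x)\simeq\Sigma^{|x|+1}\Gamma_xR$. We point $\kappa(x)$ by the image of $1$. For a sequence $\mathbf x$ put $\kappa(\mathbf x;M)=M\otimes\bigotimes_{x\in\mathbf x}\kappa(x)$. If $\mathbf x$ is finite, put $\Gamma_{\mathbf x}M=M\otimes\bigotimes_{x\in\mathbf x}\Gamma_xR$, and let $|\mathbf x|$ be the sum of the degrees.

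### The theorem

Choose any polynomial generators $v_i$ of $\pi_*BP$ at the prime 2, with lifts $\bar v_i$ in degree $(2^i-1)\rho$. Give $BP\mathbb R$ its usual structure as a quotient module of $M\mathbb R_{(2)}$, recalled in §5.

**Theorem A** (Greenlees–Meier [GM, Theorem 5.1]). *Let $m_1,m_2,\dots$ be nonnegative integers, only finitely many of which exceed $1$. Put*
$$M=BP\mathbb R/(\bar v_i^{m_i}: m_i>0),\qquad \mathbf v=(\bar v_i:m_i=0),\qquad m'=\sum_{m_i>1}(m_i-1)|\bar v_i|.$$
*There is an equivalence of $M\mathbb R_{(2)}$-modules*
$$\mathbb Z_{(2)}^M\simeq\Sigma^{-m'+4-2\rho}\,\kappa(\mathbf v;M).$$
*If $\mathbf v$ has finite length $k$, the right side is $\Sigma^{-m'+k+|\mathbf v|+4-2\rho}\,\Gamma_{\mathbf v}M$.*

Gorenstein duality for $BP\mathbb R\langle n\rangle$ [GM, Theorem 1.3] is a special case. The formula for $E\mathbb R(n)$ in [GM, Theorem 1.4] is false for $n\ge2$, as the authors report in their correction [GM′]. In §5 we deduce a correct periodic formula from Theorem A.

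### Previous proofs

The only proofs I know are the two in [GM].

The first (Part 2) treats $BP\mathbb R\langle n\rangle$ and its quotients. It starts from the Hu–Kriz reduction theorem. It then uses Morita theory over the endomorphism ring spectrum of a Koszul complex, obstruction theory for modules over that ring, and a further extension argument.

The second (Part 3) treats all quotients. It starts from the full $RO(C_2)$-graded coefficient ring of $BP\mathbb R$ and an analysis of the $\bar v_k$-torsion in its quotients. It dualizes $BP\mathbb R$ by computing maps out of each finite quotient. It then reaches finite quotients by a nilpotence argument and infinite ones by a $\lim^1$ argument.

Earlier, Ricka [Ri] computed the Anderson duals of the integral Real Morava K-theories, and Hill and Meier [HM] computed that of $Tmf_1(3)$.

### What is new

Following Greenlees [Gr], say that $X$ **has the gap** if
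$$\pi_{k\rho-j}X=0\qquad\text{for all }k\in\mathbb Z\text{ and }j=1,2,3.$$
This is equivalent to being strongly even in the sense of [HM]; see [Gr, Lemma 1.2]. We derive Theorem A from the next two statements.

**Theorem B.** *Let $R$ be a commutative ring $C_2$-spectrum with the gap. Suppose that $\pi^e_*R=\Lambda[x_1,x_2,\dots]$ is polynomial on generators of positive even degree, finitely many in each degree. Let $\bar x_i\in\pi_{*\rho}R$ be their unique lifts. Let $m_i$ be nonnegative integers, only finitely many of which exceed $1$, and put*
$$M=R/(\bar x_i^{m_i}:m_i>0),\qquad \mathbf x=(\bar x_i:m_i=0),\qquad m'=\sum_{m_i>1}(m_i-1)|\bar x_i|.$$
*Then $\Lambda^M\simeq\Sigma^{-m'+4-2\rho}\kappa(\mathbf x;M)$ as $R$-modules.*

**Theorem C** (Hu–Kriz [HK]). *The spectrum $M\mathbb R$ has the gap.*

Theorem B is a modest generalization of Theorem A. The contribution of this paper is the proof, which makes three simplifications.

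1. The gap passes to regular quotients and to shifted Anderson duals, each by one exact sequence (§2). This replaces the coefficient and torsion calculations.
2. A single pairing gives the duality map for every quotient, finite or infinite (§3). This replaces the Morita theory and obstruction theory of the first proof, and the nilpotence and $\lim^1$ arguments of the second.
3. Theorem C follows from the naturality of Bockstein maps (§4). No differentials or multiplicative extensions have to be determined.

No result of [GM] is used. Apart from the foundations of equivariant stable homotopy theory, the inputs are the defining properties of Anderson duality and the classical bordism facts listed in §4.

Several ideas are borrowed. Testing an equivalence on underlying homotopy groups comes from [HM] and is also used in [GM]. Heard, Li and Shi [HLS] use the gap to determine a duality shift. The algebraic pairing is that of Macaulay's inverse systems. Section 4 reworks the observation of Hu and Kriz that the vanishing of $\bar v_r$ on geometric fixed points forces differentials. Its calculation of geometric fixed points is as in [HHR, §7].

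## 2. The gap

We use two standard properties of Anderson duality [Ri]. First, there are natural exact sequences
$$0\to\operatorname{Ext}(\pi_{-V-1}X,\Lambda)\to\pi_V\Lambda^X\to\operatorname{Hom}(\pi_{-V}X,\Lambda)\to0. \tag{2}$$
For $\Lambda$-modules, Hom and Ext over $\mathbb Z$ agree with those over $\Lambda$. Second, the underlying spectrum of $I_\Lambda$ is the ordinary Anderson dualizing spectrum.

Put
$$\omega=\Sigma^{2\rho-4}I_\Lambda,\qquad DX=F(X,\omega)=\Sigma^{2\rho-4}\Lambda^X .$$
The shift has dimension zero, so $\pi_0^e\omega=\Lambda$. If $\pi^e_*X$ is $\Lambda$-free, evaluation gives an isomorphism
$$\pi^e_nDX\cong\operatorname{Hom}(\pi^e_{-n}X,\Lambda). \tag{3}$$

The gap is clearly preserved by retracts, filtered homotopy colimits, and suspension by multiples of $\rho$.

**Lemma 1.** *Let $X$ and $Y$ have the gap, and let $f\colon X\to Y$ be a map.*

*(a) Restriction $\pi_{k\rho}X\to\pi^e_{2k}X$ is an isomorphism, and there is a natural isomorphism $\pi^e_{2k-4}X\cong\pi_{k\rho-4}X$.*

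*(b) If $f$ is injective on $\pi^e_*$, its cofibre has the gap.*

*(c) If $f$ is bijective on $\pi^e_*$, it is an equivalence.*

*(d) If $\pi^e_*X$ is $\Lambda$-free, then $DX$ has the gap.*

*Proof.* The cofibre sequence $C_{2+}\to S^0\to S^\sigma$ gives a natural long exact sequence
$$\cdots\to\pi_{V+\sigma}X\to\pi_VX\xrightarrow{\rm res}\pi^e_{\dim V}X\to\pi_{V+\sigma-1}X\to\pi_{V-1}X\to\cdots. \tag{4}$$

(a) Use $\sigma=\rho-1$, and take first $V=k\rho$ and then $V=(k-1)\rho-2$.

(b) Let $C$ be the cofibre and let $j\in\{1,2,3\}$. Since $\pi_{k\rho-j}Y=0$, the group $\pi_{k\rho-j}C$ is the kernel of $f_*$ on $\pi_{k\rho-j-1}X$. For $j=1,2$ the latter group is zero. For $j=3$ the map is injective by (a).

(c) The cofibre $C$ has the gap by (b), and $\pi^e_*C=0$. So (4) gives $\pi_VC\cong\pi_{V+\sigma}C$ for all $V$. Hence $\pi_nC\cong\pi_{(n+1)\rho-1}C=0$ for every integer $n$, and $C\simeq0$.

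(d) By (2), the group $\pi_{k\rho-j}DX$ lies between
$$\operatorname{Ext}(\pi_{(2-k)\rho-(5-j)}X,\Lambda)\quad\text{and}\quad\operatorname{Hom}(\pi_{(2-k)\rho-(4-j)}X,\Lambda).$$
For $j=1,2,3$ the gap makes all these terms zero, except possibly the Ext term for $j=1$. That term vanishes because $\pi_{(2-k)\rho-4}X$ is free, by (a). ∎

Part (d) explains the $4$ in the duality shift: the reflection $j\mapsto4-j$ preserves $\{1,2,3\}$.

## 3. Proof of Theorem B

Put $P=\pi^e_*R$. The lifts $\bar x_i$ exist and are unique by Lemma 1(a). Define
$$M_i=\begin{cases}R&m_i=0,\\ R/\bar x_i^{m_i}&m_i>0,\end{cases}\qquad E_i=\kappa(\bar x_i),\qquad K_i=\operatorname{Hom}_R(M_i,E_i).$$
Restriction along $R\to M_i$ gives a map $\iota_i\colon K_i\to E_i$. If $m_i=0$, it is the identity. If $m_i>0$, it is the fibre of multiplication by $\bar x_i^{m_i}$ on $E_i$. In that case $\operatorname{Hom}_R(M_i,R[\bar x_i^{-1}])=0$, so (1) gives
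$$K_i\simeq\operatorname{Hom}_R(M_i,\Sigma^{|\bar x_i|+1}R)\simeq\Sigma^{(1-m_i)|\bar x_i|}M_i\qquad(m_i>0). \tag{5}$$

**Step 1: one factor.** Let $N$ be $M_i$, $K_i$ or $E_i$. We claim the following.

> $(\ast)$ If an $R$-module $X$ has the gap and $x_i$ acts injectively on $\pi^e_*X$, then $X\otimes N$ has the gap, and $\pi^e_*X\otimes_P\pi^e_*N\to\pi^e_*(X\otimes N)$ is an isomorphism.

By (1) and (5), up to suspension by a multiple of $\rho$, the module $X\otimes N$ is either $X$, or the cofibre of multiplication by $\bar x_i^{m_i}$ on $X$, or the cofibre of $X\to X[\bar x_i^{-1}]$. Both maps are injective on $\pi^e_*$. Their cofibres therefore have the gap, by Lemma 1(b). The underlying homotopy of each cofibre is the cokernel, which is the stated tensor product. This proves $(\ast)$.

Taking $X=R$ shows that $M_i$, $K_i$ and $E_i$ have the gap. By (1),
$$\pi^e_*E_i=P[x_i^{-1}]/x_iP .$$
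Multiplication by $x_i$ is surjective on this module. So for $m_i>0$, the map $\iota_i$ identifies $\pi^e_*K_i$ with the submodule annihilated by $x_i^{m_i}$. In every case $\pi_0^eK_i$ contains $1$. By Lemma 1(a), the point of $E_i$ lifts along $\iota_i$. We use this lift to point $K_i$.

**Step 2: all factors.** We have $M=\bigotimes_iM_i$. Put $K=\bigotimes_iK_i$ and $E=\bigotimes_iE_i$.

In each product, apply $(\ast)$ to one factor at a time. This is allowed because, inductively, the underlying homotopy of the product of the first $i-1$ factors is free over $\Lambda[x_i,x_{i+1},\dots]$. Passing to the colimit shows that $M$, $K$ and $E$ have the gap, and computes their underlying homotopy.

To state the result, let $\alpha$ range over finitely supported sequences of nonnegative integers. Call $\alpha$ *admissible* if $\alpha_i<m_i$ whenever $m_i>0$.

- The $P$-module $\pi^e_*M$ is generated by $1$. It has $\Lambda$-basis the $x^\alpha$ with $\alpha$ admissible.
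- The module $\pi^e_*E$ has $\Lambda$-basis all the $x^{-\alpha}$. The ring $P$ acts by multiplication, where any monomial with a positive exponent is zero.
- The map $\iota=\bigotimes\iota_i$ identifies $\pi^e_*K$ with the span of the $x^{-\alpha}$ with $\alpha$ admissible.

**Step 3: the pairing.** By Lemma 1(d), $DE$ has the gap. Lemma 1(a) and (3) then give
$$[E,\omega]^{C_2}=\pi_0DE\cong\pi_0^eDE\cong\operatorname{Hom}(\pi^e_0E,\Lambda).$$
Since $\pi_0^eE=\Lambda\cdot1$, there is a map of $C_2$-spectra $t\colon E\to\omega$ with $t(1)=1$.

The evaluation map $M_i\otimes K_i\to E_i$ restricts to $\iota_i$ along the point of $M_i$, so it is pointed. The tensor product of these evaluations is therefore an $R$-linear map
$$\mu\colon M\otimes K\to E$$
with $\mu(1,-)=\iota$. The composite $t\mu\colon M\otimes K\to\omega$ is adjoint to an $R$-linear map
$$\varphi\colon K\to F(M,\omega)=DM .$$

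On underlying homotopy, $\mu$ is $P$-bilinear. So for admissible $\alpha$ and $\beta$ with $x^\alpha$ and $x^\beta$ of equal degree,
$$\varphi(x^{-\beta})(x^\alpha)=t\big(x^\alpha\mu(1,x^{-\beta})\big)=t(x^{\alpha-\beta})=\delta_{\alpha\beta}.$$
Indeed, if $\alpha\ne\beta$, then $\alpha-\beta$ has a positive entry. There are finitely many monomials in each degree, so by (3) the map $\varphi$ is bijective on $\pi^e_*$. Its source has the gap by Step 2, and its target has the gap by Lemma 1(d). By Lemma 1(c),
$$K\simeq DM=\Sigma^{2\rho-4}\Lambda^M. \tag{6}$$

**Step 4: rewriting $K$.** If $m_i=0$, then $K_i=\kappa(\bar x_i)$. If $m_i=1$, then (5) reads $K_i\simeq M_i$. The points on both sides generate $\pi_0\cong\Lambda$, so after rescaling by a unit this equivalence is pointed. The finitely many factors with $m_i>1$ can be taken outside the infinite product and rewritten by (5). Hence
$$K\simeq\Sigma^{-m'}\kappa(\mathbf x;M).$$
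Together with (6), this proves Theorem B. ∎

The finiteness assumption on the $m_i$ was used only in Step 4. The equivalence (6) holds for arbitrary exponents.

## 4. Proof of Theorem C

In this section $R=M\mathbb R$, and $\Phi$ denotes geometric fixed points. The functor $\Phi$ is symmetric monoidal and preserves homotopy colimits. We use the following classical facts.

- $M\mathbb R$ is a commutative ring $C_2$-spectrum with underlying ring spectrum $MU$, and $\Phi M\mathbb R\simeq MO$ [HHR, §B.12].
- The Real orientation gives a ring map $\pi_{2*}MU\to\pi_{*\rho}M\mathbb R$, $x\mapsto\bar x$, which is a section of restriction. The map $x\mapsto\Phi\bar x$ classifies the formal group law of $MO$. See [Ar], [HK, §2] and [HHR, §5].
- The ring $\pi_*MU$ is polynomial over $\mathbb Z$ with one generator in each positive even degree (Milnor, Novikov). The ring $\pi_*MO$ is polynomial over $\mathbb F_2$ with one generator in each positive degree not of the form $2^r-1$ (Thom). It is generated by the coefficients of its formal group law (Quillen [Q]).
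- For every $X$, the natural maps $X^{C_2}\to X^{hC_2}$ and $\Phi X\to X^{tC_2}$ have equivalent fibres. This is the Tate square [GMay].

By the cofibre sequence $X_{hC_2}\to X^{C_2}\to\Phi X$, a $C_2$-spectrum is connective exactly when its underlying spectrum and its geometric fixed points are connective. Thus $R$ and all the quotients below are connective. If $X$ is connective and $k\geq 0$, then $\Sigma^{k\rho}X$ is $k$-connective. In particular,
$$\pi_{k\rho-j}X=0\qquad(X\text{ connective},\ k\le0,\ j\ge1). \tag{7}$$

Choose polynomial generators $x_i\in\pi_{2i}MU$ and put $h_i=\Phi\bar x_i\in\pi_iMO$. The map $x\mapsto\Phi\bar x$ is surjective, and hence surjective on indecomposables. So the $h_i$ with $i$ not of the form $2^r-1$ are polynomial generators of $\pi_*MO$. Each remaining $h_i$ is a polynomial in those of lower degree. After subtracting a decomposable element from each $x_{2^r-1}$, we may therefore assume that
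$$h_{2^r-1}=0\qquad(r\ge1).$$

**Proposition 2** (the reduction theorem of [HK]). *The quotient $Q=R/(\bar x_1,\bar x_2,\dots)$ is equivalent to $H\underline{\mathbb Z}$.*

*Proof.* The underlying spectrum of $Q$ is $H\mathbb Z$. The action on $\pi_0^eQ$ is trivial, since the generator $1$ is an equivariant class. Hence
$$\pi_nQ^{hC_2}=H^{-n}(C_2;\mathbb Z),\qquad\pi_nQ^{tC_2}=\widehat H^{-n}(C_2;\mathbb Z).$$
The Tate group is $\mathbb F_2$ for $n$ even and zero for $n$ odd. The image of $1$ in $\pi_0Q^{tC_2}$ is nonzero.

Next, $\Phi Q$ is the tensor product over $MO$ of the modules $MO/h_i$. The product of the factors with $i$ not of the form $2^r-1$ has homotopy $\mathbb F_2$, concentrated in degree zero. For $i=2^r-1$ the factor is $MO\vee\Sigma^{2^r}MO$. It is free on $1$ and a class $y_r$ of degree $2^r$ which the connecting map sends to $1$. So $\pi_*\Phi Q$ has the $\mathbb F_2$-basis
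$$y_T=\bigotimes_{r\in T}y_r,\qquad T\subset\{1,2,\dots\}\text{ finite}.$$
By uniqueness of binary expansions, there is exactly one basis element in each even degree $d\geq 0$, and there are no others.

We claim that each $y_T$ has nonzero image in $\pi_*Q^{tC_2}$. The factor $R/\bar x_i$ has a Bockstein map
$$R/\bar x_i\to\Sigma^{i\rho+1}R\to\Sigma^{i\rho+1}R/\bar x_i .$$
Apply it on the factors with $i=2^r-1$, $r\in T$, and apply the identity on all other factors. This gives a map
$$\beta_T\colon Q\to\Sigma^VQ,\qquad V=\sum_{r\in T}\big((2^r-1)\rho+1\big).$$
The fixed subspace of $V$ has dimension $d=\sum_{r\in T}2^r$, which is the degree of $y_T$. The cofibre of $S^d\subset S^V$ is built from finitely many free cells. So $\Sigma^dQ\to\Sigma^VQ$ induces equivalences on both $\Phi$ and $(-)^{tC_2}$. Naturality now gives a commutative square
$$\begin{array}{ccc}
\pi_d\Phi Q&\longrightarrow&\pi_dQ^{tC_2}\\
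{\scriptstyle\beta_T}\big\downarrow&&\big\downarrow{\scriptstyle\beta_T}\\
\pi_0\Phi Q&\longrightarrow&\pi_0Q^{tC_2}.
\end{array}$$
The left map sends $y_T$ to $1$, whose image in the lower right corner is nonzero. This proves the claim.

Thus $\Phi Q\to Q^{tC_2}$ is an isomorphism on $\pi_n$ for $n\ge0$. Since $\Phi Q$ is connective, the fibre has no homotopy in degrees $\ge-1$. By the Tate square, $\pi_nQ\to H^{-n}(C_2;\mathbb Z)$ is an isomorphism for $n\ge0$. As $Q$ is connective, it follows that $\pi_nQ=0$ for $n\ne0$, and that restriction $\pi_0Q\to\pi_0^eQ=\mathbb Z$ is an isomorphism. So $Q\simeq H\underline{\mathbb Z}$. ∎

*Proof of Theorem C.* Throughout, let $j\in\{1,2,3\}$.

First, $H\underline{\mathbb Z}$ has the gap. For $k\le0$ use (7). For $k\ge1$, Bredon cohomology with constant coefficients is the cohomology of the orbit space, so
$$\pi_{k\rho-j}H\underline{\mathbb Z}=\widetilde H^{j-k}(S^{k\sigma}/C_2;\mathbb Z).$$
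The orbit space is the unreduced suspension of $\mathbb RP^{k-1}$. For $k=1$ it is contractible. For $k\ge2$ it is simply connected and $j-k\le1$. In both cases the group vanishes.

Now put $R_n=R/(\bar x_{n+1},\bar x_{n+2},\dots)$. Then $R_0=Q$ has the gap, and there are cofibre sequences
$$\Sigma^{n\rho}R_n\xrightarrow{\bar x_n}R_n\to R_{n-1}.$$
If $R_{n-1}$ has the gap, then $\pi_{(k-n)\rho-j}R_n\to\pi_{k\rho-j}R_n$ is surjective for every $k$. Iterating until (7) applies shows that $R_n$ has the gap. So every $R_n$ has the gap.

Finally, fix $k\geq 1$. The map $R\to R_k$ is a sequential composite of maps $X\to X/\bar x_i$ with $X$ connective and $i>k$. Each is injective on $\pi_{k\rho-j}$, because $\pi_{(k-i)\rho-j}X=0$ by (7). So $\pi_{k\rho-j}R$ injects into $\pi_{k\rho-j}R_k=0$. For $k\le0$, use (7). ∎

## 5. Theorem A and its consequences

*Proof of Theorem A.* Let $R=M\mathbb R_{(2)}$, which has the gap by Theorem C. Regard the $v_i$ as elements of $\pi_*MU_{(2)}$ by Quillen's splitting. Complete them to a system of polynomial generators by elements $z_l$ of degree $2l$, $l\ne2^i-1$, in the kernel of Quillen's idempotent. The usual $R$-module model of $BP\mathbb R$ is
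$$B=R/(\bar z_l:l\ne2^i-1).$$
This agrees with Araki's summand $BP\mathbb R$ of $R$. Indeed, the summand has the gap because it is a retract, and $B$ has the gap by Step 2 of §3. The composite $BP\mathbb R\to R\to B$ is bijective on $\pi^e_*$, so it is an equivalence by Lemma 1(c).

Apply Theorem B with $\Lambda=\mathbb Z_{(2)}$, giving $v_i$ the exponent $m_i$ and every $z_l$ the exponent $1$. This is the first formula of Theorem A. The second follows from $\kappa(x)\simeq\Sigma^{|x|+1}\Gamma_xR$. ∎

**Corollary 3** ([GM, Theorem 1.3]). *Let $M=BP\mathbb R\langle n\rangle$, $J=(\bar v_1,\dots,\bar v_n)$ and $D_n=2^{n+1}-n-2$. Then $M$ is Gorenstein and has Gorenstein duality:*
$$\operatorname{Hom}_R(R/J,M)\simeq\Sigma^{-D_n\rho-n}H\underline{\mathbb Z}_{(2)},\qquad
\mathbb Z_{(2)}^M\simeq\Sigma^{D_n\rho+n+2(1-\sigma)}\Gamma_JM .$$
*There is a local cohomology spectral sequence*
$$H^*_J(\pi_\star M)\Rightarrow\pi_\star\big(\Sigma^{-D_n\rho-n-2(1-\sigma)}\mathbb Z_{(2)}^M\big).$$

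*Proof.* The module $M/J$ is connective, has the gap, and has underlying spectrum $H\mathbb Z_{(2)}$. Its zeroth homotopy Mackey functor is constant by Lemma 1(a). The truncation $M/J\to H\underline{\mathbb Z}_{(2)}$ is then an equivalence by Lemma 1(c). The $R$-linear dual of $R/x$ is $\Sigma^{-|x|-1}R/x$, and $|J|=D_n\rho$. This gives the first formula.

The second formula is Theorem A, since $4-2\rho=2(1-\sigma)$. The spectral sequence comes from filtering $\Gamma_JM$ by the number of inverted generators. ∎

Here $\Gamma_JM\to M$ is the cellularization that appears in the definition of Gorenstein duality in [GM]. Its source is built from the modules $\Sigma^{k\rho}M/J$. Its cofibre is finitely built from modules on which some $\bar v_i\in J$ is invertible, and $\operatorname{Hom}_R(M/J,-)$ vanishes on such modules.

For the periodic theories, a completion must be inserted into the formula originally stated in [GM]; compare [GM′]. Write $N^\wedge_v=\operatorname{Hom}_R(\Gamma_vR,N)$.

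**Corollary 4.** *In Theorem A, suppose that $\mathbf v$ has finite length $k$ and contains $v=\bar v_n$. Put $N=\Gamma_{\mathbf v\smallsetminus v}M$. Then*
$$\mathbb Z_{(2)}^{M[v^{-1}]}\simeq\Sigma^{-m'+(k-1)+|\mathbf v|+4-2\rho}\,\big(N^\wedge_v\big)[v^{-1}].$$
*If $k=1$, the completion can be omitted.*

*Proof.* Let $L=\operatorname{Hom}_R(R[v^{-1}],-)$. By adjunction, $\mathbb Z_{(2)}^{M[v^{-1}]}\simeq L(\mathbb Z_{(2)}^M)$. So by Theorem A it suffices to show that $L\Gamma_vN\simeq\Sigma^{-1}(N^\wedge_v)[v^{-1}]$.

The fibre of $N\to N^\wedge_v$ is $LN$, on which $v$ is invertible. Hence $\Gamma_vN\simeq\Gamma_v(N^\wedge_v)$, and there is a cofibre sequence
$$\Gamma_vN\to N^\wedge_v\to (N^\wedge_v)[v^{-1}].$$
The functor $L$ fixes the third term. It kills the second, because $R[v^{-1}]\otimes\Gamma_vR=0$. This gives the formula.

If $k=1$, then $N=M$ is connective. So $LN=\operatorname{holim}_l\Sigma^{l|v|}M=0$, and $N\simeq N^\wedge_v$. ∎

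In particular,
$$\mathbb Z_{(2)}^{E\mathbb R(n)}\simeq\Sigma^{D_n\rho+(n-1)+2(1-\sigma)}\big(\Gamma_{(\bar v_1,\dots,\bar v_{n-1})}BP\mathbb R\langle n\rangle\big)^\wedge_{\bar v_n}[\bar v_n^{-1}].$$
The case $k=1$ recovers Ricka's equivalence $\mathbb Z_{(2)}^{K\mathbb R(n)}\simeq\Sigma^{4-2\rho}K\mathbb R(n)$, where $K\mathbb R(n)=E\mathbb R(n)/(\bar v_1,\dots,\bar v_{n-1})$. For $n=1$ this reads $\mathbb Z_{(2)}^{E\mathbb R(1)}\simeq\Sigma^4E\mathbb R(1)$, which is the valid case of [GM, Theorem 1.4].
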